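\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\OD}{\Omega_{\mathrm D}}
\newcommand{\OA}{\Omega_{\mathrm{AF}}}
\newcommand{\GD}{\Gamma_{\mathrm D}}
\newcommand{\GA}{\Gamma_{\mathrm{AF}}}

\title[A Lee--Yang theorem for alternating sign matrices]{A sharp Lee--Yang
theorem for alternating sign matrices and the domain wall six-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_n(x)$ be the polynomial that counts $n\times n$ alternating sign matrices
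by their number of negative entries. Its zeros are the Fisher zeros of the
six-vertex F-model with domain wall boundary conditions. Writing $x=4\cos^2\gamma$
with $0\le\Re\gamma\le\pi/2$, we prove that for every $n$ all zeros lie in the
crescent $1<\Re(\pi/\gamma)<2$, and that every boundary point of the crescent is a
limit of zeros. This determines the complex extensions of the disordered and
antiferroelectric phases exactly. It also shows that the zeros are bounded in
modulus by $2\cosh\pi-2$, and that this constant is optimal. We find the large-$n$
behavior of $A_n$ in both zero-free regions, and we locate infinitely many strings
of zeros along the outer boundary. The proofs compare the Izergin--Korepin Hankel
determinant with two explicit systems of orthogonal polynomials.
\end{abstract}
\maketitle

\section{Introduction}

The polynomials
\begin{equation}\label{An}
A_n(x):=\sum_M x^{\nu(M)},
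\end{equation}
where $M$ runs over the $n\times n$ alternating sign matrices and $\nu(M)$ is the
number of entries of $M$ equal to $-1$, appear in the work of Mills, Robbins, and
Rumsey on alternating sign matrices \cite{MRR}; in the enumeration of descending
plane partitions by special parts \cite{BDZ}; and in the six-vertex model with
domain wall boundary conditions \cite{Kor,Kup}. (An alternating sign matrix has
entries $0,\pm1$, and the nonzero entries of each row and column alternate in sign
and sum to $1$.) The partition function of that model on the $n\times n$ grid with
weights $a=b=1$ and $c$ is $c^nA_n(c^2)$. These are the weights of the F-model, and
$x=c^2$ is its temperature variable. The model is disordered for $0<x<4$ and
antiferroelectric for $x>4$, with a transition of infinite order at $x=4$. The
first examples are
\[
A_1=1,\qquad A_2=2,\qquad A_3=x+6,\qquad A_4=2(x+2)(x+6),
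\]
and $A_5$ already has nonreal zeros. In this work we find the exact boundary of
the region occupied by the zeros.

The problem of locating the zeros of a partition function goes back to Yang and
Lee \cite{YL}, and in the temperature variable to Fisher \cite{Fis}. For the
square-lattice Ising model with suitable boundary conditions the temperature zeros
lie on two circles, because the partition function is a product of free-fermion
factors \cite{BK}. No such product is available for the six-vertex model. Suzuki
and Fisher \cite{SF} proved a circle theorem for ferroelectric models, but it
concerns the external field. Zeros in other parameters have been studied on tori of
fixed width \cite{JJZ} and for circuits on a fixed number of qubits \cite{JLWZ},
where the transfer matrix has fixed size.

For domain wall boundary conditions and \emph{positive} weights, the large-$n$
behavior is well understood. The free energy was found by Korepin and Zinn-Justin
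\cite{KZ,ZJ}. Rigorous asymptotics were obtained by Riemann--Hilbert analysis by
Bleher and Fokin \cite{BF} in the disordered phase, by Bleher and Liechty \cite{BL}
in the antiferroelectric phase, and by Bleher and Bothner \cite{BB} on the line
between them. These results use orthogonal polynomials for a positive measure and
do not locate the complex zeros. To our knowledge it was not known whether the
zeros of $A_n$ stay bounded, nor how far either phase extends into the complex
plane.

\subsection{Outline and results}
Every $x\in\mathbb C$ can be written as
\begin{equation}\label{param}
x=4\cos^2\gamma,\qquad 0\le\Re\gamma\le\frac\pi2 .
\end{equation}
The number $\gamma$ is unique, except that on the two edges of the strip $\gamma$
and $\overline\gamma$ give the same $x$. Hence $\xi(x):=\Re(\pi/\gamma)$ is well
defined for $x\neq4$.

\begin{definition}
The \emph{disordered region}, the \emph{crescent}, and the \emph{antiferroelectric
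region} are
\[
\OD:=\{\xi>2\},\qquad L:=\{1<\xi<2\},\qquad \OA:=\{\xi<1\}.
\]
The boundary of $L$ consists of the \emph{inner curve} $\GD:=\{\xi=2\}\cup\{4\}$
and the \emph{outer curve} $\GA:=\{\xi=1\}\cup\{4\}$.
\end{definition}

The two curves are the images of the circles $|\gamma-\frac\pi4|=\frac\pi4$ and
$|\gamma-\frac\pi2|=\frac\pi2$. They are Jordan curves that meet only at $x=4$. The
inner one passes through $0$ and the outer one through $2-2\cosh\pi$. The region
$\OD$ contains $(0,4)$, while $\OA$ contains $(4,\infty)$ and all $x$ of large
modulus.

\begin{theorem}\label{thm-LY}
{\rm(a)} For every $n$, all zeros of $A_n$ lie in $L$.

{\rm(b)} Every open set that meets $\GD\cup\GA$ contains zeros of $A_n$ for
infinitely many $n$.

\noindent In particular, every zero satisfies $|x|<2\cosh\pi-2=21.18\ldots$, and no
smaller constant works for all $n$.
\end{theorem}

Thus $\OD$ and $\OA$ are exactly the maximal zero-free domains containing the two
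physical phases, and the zeros approach the positive axis $x>0$ at the transition
point and nowhere else.

In \S\ref{sec-op} we rewrite the Izergin--Korepin determinant in two ways, once
for a continuous complex weight and once for a discrete one. In \S\ref{sec-free} we
show that the first form is the determinant of a matrix with positive definite real
part when $\xi\ge2$, and that the second is $\det(I-K)$ with $\|K\|\le\frac12$ when
$\xi\le1$. This gives Theorem \ref{thm-LY}(a) and the following asymptotic
formulas. For $\Im\gamma>0$, let $\theta_2,\theta_3,\theta_4$ be the theta
constants of nome $q:=e^{2i\gamma}$ and let $k:=\theta_2^2/\theta_3^2$.

\begin{theorem}\label{thm-asy}
{\rm(a)} Uniformly on compact subsets of $\OD$,
\[
\log|A_n(x)|=n^2\log\left|\frac{\pi\sin\gamma}{2\gamma}\right|-n\log|2\cos\gamma|
+\mathcal O(\log n).
\]
{\rm(b)} For $x\in\OA$, replace $\gamma$ by $-\gamma$ if necessary so that
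$\Im\gamma>0$. Then $|k|<1$ and, uniformly on compact subsets of $\OA$,
\[
A_n(x)=2\prod_{\ell=1}^\infty(1+q^{2\ell})^2\cdot
\frac{(-i\theta_3^2\sin\gamma)^{n^2}\,k^{2\lfloor n^2/4\rfloor}}{(2\cos\gamma)^n}
\left(1+\mathcal O(|k|^n)\right).
\]
\end{theorem}

On the positive axis these formulas agree with \cite{BF,BL}. Both leading terms
continue analytically into the crescent, so the boundary curves cannot be read off
from the singularities of the free energy.

In \S\ref{sec-boundary} we study the zeros near the two curves. The set
$\GA\setminus\{4\}$ is parametrized by the semicircle
\[
\mathcal C:=\{\gamma:\Im\gamma>0,\ \Re(\pi/\gamma)=1\},
\]
on which $|k|=1$. Near it we find strings of zeros indexed by $m\geq1$.

\begin{theorem}\label{thm-strings}
Fix an integer $m\ge1$ and a compact subarc $\mathcal C'\subset\mathcal C$. There is
a neighborhood of $\mathcal C'$ on which the function $C_m(\gamma)$ defined in
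\eqref{cj}, which depends on $n$ only through its parity, is holomorphic and
nonzero, and in which every solution of
\begin{equation}\label{string}
k^n=C_m(\gamma)\,n^{2m-1}
\end{equation}
lies within $o(1/n)$ of a simple zero of $A_n(4\cos^2\gamma)$, uniformly as
$n\to\infty$. Consequently, if an open set meets $\GA$, then the number of zeros of
$A_n$ in it, divided by $n$, tends to infinity.
\end{theorem}

\begin{remark}
We determine the boundary of the zero region but not the distribution of the zeros
inside it. Theorem \ref{thm-strings} suggests that the zeros become dense in $L$.
We do not prove this.
\end{remark}

\subsection{A comment on the literature}
The two comparison systems are classical. Meixner--Pollaczek polynomials were
applied to the Izergin--Korepin determinant by Colomo and Pronko \cite{CP}. The
elliptic system is that of Stieltjes and Carlitz \cite{Car}, and we evaluate its
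Hankel determinants by the addition-formula method of Rogers \cite{Rog}. The recent
preprint \cite{Edge} uses hyperbolic secant reference weights, on the line and on
a lattice, to study edge fluctuations for positive weights. The passage to a
complementary determinant in Lemma \ref{lem-fred} is the device used in B\"ottcher's
proof of the Borodin--Okounkov formula \cite{Bot}. The expansion in Lemma
\ref{lem-terms} resembles Eynard's description of the birth of a cut \cite{Eyn}.
For real recurrence coefficients, the link between linear growth and analyticity in
a strip is familiar (see \cite{PCASA}). Lemma \ref{lem-strip} is a version for
complex coefficients, proved with Ovsyannikov's technique of shrinking weights. It
is applied in an argument modeled on Jentzsch's theorem on sections of power
series.

\subsection{Notation}
We write $\Pi_n:=\prod_{j=0}^{n-1}j!^2$, and empty determinants equal $1$. Theta
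and elliptic functions are as in \cite[Chapters 20 and 22]{DLMF}, with
$q^\alpha:=e^{2i\alpha\gamma}$ and $\theta_j:=\theta_j(0)$. The operator and trace
norms are $\|\cdot\|$ and $\|\cdot\|_1$. The letters $C$ and $c$ denote positive
constants that are independent of $n$ and locally uniform in $\gamma$.

\section{The associated orthogonal polynomials}\label{sec-op}

Define
\[
\phi(t):=\frac{\sin2\gamma}{\sin(\gamma-t)\sin(\gamma+t)}
=\cot(\gamma-t)+\cot(\gamma+t),\qquad
\tau_n:=\det\left[\phi^{(j+l)}(0)\right]_{j,l=0}^{n-1}.
\]
The Izergin--Korepin formula \cite{Ize,ICK} states that the domain wall partition
function with weights $a=b=\sin\gamma$ and $c=\sin2\gamma$ equals
$a^{2n^2}\tau_n/\Pi_n$. The same partition function equals
$a^{n^2-n}c^nA_n(c^2/a^2)$ \cite{Kup}. Therefore
\begin{equation}\label{IK}
A_n(4\cos^2\gamma)=\frac{(\sin\gamma)^{n^2}}{(2\cos\gamma)^n}\,\frac{\tau_n}{\Pi_n}.
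\end{equation}
By analytic continuation this holds for all complex $\gamma$ with $\sin2\gamma\ne0$.

\subsection{The continuous weight}
Set $D_n:=(2\gamma/\pi)^{n^2}\tau_n/\Pi_n$, so that
\begin{equation}\label{AD}
A_n(4\cos^2\gamma)=\left(\frac{\pi\sin\gamma}{2\gamma}\right)^{n^2}
\frac{D_n}{(2\cos\gamma)^n}.
\end{equation}
For real $s$ define
\[
\eta:=\frac{\pi}{2\gamma}-1,\qquad \sigma:=\frac{\pi s}{2},\qquad
W(s):=\frac{\sinh\eta\sigma}{\sinh(\eta+1)\sigma},\qquad
W_0(s):=\frac1{2\cosh\sigma}.
\]
The orthonormal polynomials for $W_0$ are the Meixner--Pollaczek polynomials $p_n$.
They are real, have leading coefficient $1/n!$, and have the generating function
\begin{equation}\label{gen}
\sum_{n=0}^\infty p_n(s)z^n=(1+z^2)^{-1/2}e^{s\arctan z},\qquad |z|<1 .
\end{equation}

\begin{lemma}\label{lem-gram}
If $\Re\eta\ge0$ and $\eta\ne0$, then
$D_n=\det\left[\int_{\mathbb R}p_jp_lW\,ds\right]_{j,l=0}^{n-1}$.
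\end{lemma}
\begin{proof}
For $0<\alpha<\beta$ and small $y$ we have the classical integral
\[
\int_{\mathbb R}e^{ys}\frac{\sinh\alpha s}{\sinh\beta s}\,ds
=\frac\pi\beta\,\frac{\sin(\pi\alpha/\beta)}{\cos(\pi\alpha/\beta)+\cos(\pi y/\beta)}.
\]
For $\eta>0$ it gives $\int e^{ys}W\,ds=\frac{2\gamma}\pi\phi(\frac{2\gamma y}\pi)$,
and so $\int s^jW\,ds=(2\gamma/\pi)^{j+1}\phi^{(j)}(0)$. Both sides of the last
identity are holomorphic for $\Re\eta>-\frac12$, where $W$ decays exponentially and
$0<|\gamma|<\pi$. Thus the moment determinant of $W$ is $(2\gamma/\pi)^{n^2}\tau_n$.
Replacing the monomials by the $p_j$ divides it by $\Pi_n$.
\end{proof}

\subsection{The discrete weight}
Now let $\Im\gamma>0$. Expanding the two cotangents gives
\[
\phi(t)=-2ig(t),\qquad g(t):=\sum_{\ell\in\mathbb Z}q^{|\ell|}e^{2i\ell t}.
\]
For a smooth function $f$ put
\[
d_n(f):=\frac1{\Pi_n}\det\left[\partial_s^j\partial_t^l f(s-t)\big|_{s=t=0}
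\right]_{j,l=0}^{n-1}.
\]
Then \eqref{IK} becomes
\begin{equation}\label{Ad}
A_n(4\cos^2\gamma)=\frac{(-i\sin\gamma)^{n^2}}{(\cos\gamma)^n}\,d_n(g).
\end{equation}
We compare $g$ with the Fourier series of the Jacobi elliptic functions of modulus
$k$ \cite[\S22.11]{DLMF}:
\[
\kappa_n(t):=\sum_{\ell\in\mathbb Z+n/2}\frac{e^{2i\ell t}}{q^\ell+q^{-\ell}}
=\begin{cases}\frac12\theta_3^2\dn(\theta_3^2t),&n\text{ even},\\[2pt]
\frac12k\theta_3^2\cn(\theta_3^2t),&n\text{ odd}.\end{cases}
\]
On $L^2([0,\pi],ds/\pi)$ let $G$ and $G_n$ be the operators with kernels $g(s-t)$
and $\kappa_n(s-t)$. Each is diagonal in an orthonormal basis of exponentials, with
eigenvalues $q^{|\ell|}$ and $(2\cos2\ell\gamma)^{-1}$, respectively. Let $S$ denote
both the function
\[
S(s):=\sn(\theta_3^2s)=\frac{\theta_3\,\theta_1(s)}{\theta_2\,\theta_4(s)},
\]
which has no real poles, and the operator of multiplication by it. Define
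\[
T_n:=k^nS^nG_nS^n,\qquad F_n:=\det(I-GT_n).
\]
Since $G$ is of trace class, $F_n$ is holomorphic for $\Im\gamma>0$.

\begin{lemma}\label{lem-fred}
For $\Im\gamma>0$, the numbers $d_n(\kappa_0)$ and $d_n(\kappa_1)$ are nonzero, and
\begin{equation}\label{AF}
A_n(4\cos^2\gamma)=2\prod_{\ell=1}^\infty(1+q^{2\ell})^2\cdot
\frac{(-i\theta_3^2\sin\gamma)^{n^2}\,k^{2\lfloor n^2/4\rfloor}}{(2\cos\gamma)^n}\,F_n .
\end{equation}
\end{lemma}
\begin{proof}
The addition formulas for $\cn$ and $\dn$ imply
\[
\dn(u-v)=\dn u\dn v+k^2\sn u\sn v\cn(u-v),\qquad
\cn(u-v)=\cn u\cn v+\sn u\sn v\dn(u-v).
\]
Define $e_j(s):=k^{\lceil j/2\rceil}S(s)^j\dn(\theta_3^2s)$ for even $j$, and the
same with $\cn$ in place of $\dn$ for odd $j$. The two identities say that
$T_j-T_{j+1}$ has kernel $\frac12\theta_3^2e_j(s)e_j(t)$. Summing over $j$,
\begin{equation}\label{tele}
\kappa_0(s-t)=\frac{\theta_3^2}2\sum_{j=0}^{n-1}e_j(s)e_j(t)+T_n(s,t).
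\end{equation}
Here $e_j(s)=k^{\lceil j/2\rceil}\theta_3^{2j}s^j+\mathcal O(s^{j+1})$, and
$T_n(s,t)$ vanishes to order $n$ at $s=0$ and at $t=0$. So the matrix in the
definition of $d_n(\kappa_0)$ is ${\bf C}=\frac12\theta_3^2{\bf E}{\bf E}^T$, where
${\bf E}=[e_l^{(j)}(0)]_{j,l=0}^{n-1}$ is triangular. It follows that
\begin{equation}\label{d0}
d_n(\kappa_0)=2^{-n}\theta_3^{2n^2}k^{2\lfloor n^2/4\rfloor}\ne0 .
\end{equation}
Summing over $1\le j\le n$ instead and dividing by $kS(s)S(t)$ gives a triangular
expansion of $\kappa_1(s-t)$, which shows in the same way that $d_n(\kappa_1)\ne0$.

By analytic continuation it is enough to prove \eqref{AF} for imaginary $\gamma$.
Then $0<q<1$, the operator $G_0$ is positive, and the $e_j$ are real. Let
$a_j(s):=\partial_t^j\kappa_0(s-t)|_{t=0}$ and $f_j:=G_0^{-1/2}a_j$, and let $P$ be
the orthogonal projection onto the span of $f_0,\dots,f_{n-1}$. The Gram matrix of
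these functions is ${\bf C}$. By \eqref{tele}, the vectors ${\bf a}=(a_j)_{j<n}$
and ${\bf e}=(e_j)_{j<n}$ satisfy ${\bf a}=\frac12\theta_3^2{\bf E}{\bf e}$. Hence
$G_0^{1/2}PG_0^{1/2}$ has kernel
${\bf a}(s)^T{\bf C}^{-1}{\bf a}(t)=\frac12\theta_3^2{\bf e}(s)^T{\bf e}(t)$, and so
\[
G_0^{1/2}(I-P)G_0^{1/2}=T_n .
\]
Let $\Lambda:=GG_0^{-1}$, the Fourier multiplier $1+q^{2|\ell|}$. The matrix of
inner products $\langle\Lambda f_l,f_j\rangle$ is the one in the definition of
$d_n(g)$. Also $I-\Lambda^{-1}=GG_0$, and $G$ commutes with $G_0$. Therefore
\[
\frac{d_n(g)}{d_n(\kappa_0)}=\det\big(I+(\Lambda-I)P\big)
=\det\Lambda\cdot\det\big(I-GG_0(I-P)\big)=\det\Lambda\cdot F_n .
\]
Since $\det\Lambda=2\prod_{\ell\ge1}(1+q^{2\ell})^2$, formula \eqref{AF} follows
from \eqref{Ad} and \eqref{d0}.
\end{proof}

\section{Determination of the zero-free regions}\label{sec-free}

\subsection{The disordered region}
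The condition $\Re(\pi/\gamma)\ge2$ is the same as $\Re\eta\ge0$.

\begin{lemma}\label{lem-D}
If $\Re\eta\ge0$ and $\eta\neq0$, then $D_n\ne0$ for all $n$. Uniformly on compact
subsets of $\Re\eta>0$,
\begin{equation}\label{ratio}
D_{n+1}/D_n=1+\mathcal O(1/n).
\end{equation}
\end{lemma}
\begin{proof}
Away from a discrete set of real $s$,
\[
\frac1{W(s)}=\cosh\sigma+\sinh\sigma\coth\eta\sigma .
\]
The real part of $\coth z$ has the same sign as $\Re z$, so
$\Re(1/W)\ge\cosh\sigma$. Hence $\Re W>0$ almost everywhere. The matrix ${\bf M}_n$
in Lemma \ref{lem-gram} therefore has positive definite Hermitian part, and is
nonsingular.

Now let $\eta$ range over a compact subset of $\Re\eta>0$. Then $W=(1+\rho)W_0$ with
\[
\rho(s)=\frac{\sinh(\eta-1)\sigma}{\sinh(\eta+1)\sigma},\qquad
|\rho(s)|\le Ce^{-c|s|}.
\]
The continuous function $\Re(1+\rho)$ is positive for all real $s$ and tends to $1$
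at infinity. So it is at least some $c_0>0$, and $\|{\bf M}_n^{-1}\|\le1/c_0$.
Taking a Schur complement,
\[
\frac{D_{n+1}}{D_n}=1+\int\rho\,p_n^2W_0\,ds-{\bf v}^T{\bf M}_n^{-1}{\bf v},\qquad
{\bf v}:=\left(\int\rho\,p_jp_nW_0\,ds\right)_{j<n}.
\]
Bessel's inequality gives $\|{\bf v}\|^2\le\int|\rho|^2p_n^2W_0\,ds$. Thus
\eqref{ratio} follows once we show that
\begin{equation}\label{pn}
p_n(s)^2W_0(s)\le C(1+|s|)^2/n .
\end{equation}
In the unit disc $|\Re\arctan z|<\pi/4$, so the $z$-derivative of \eqref{gen} is
bounded by $(1+|s|)e^{\pi|s|/4}|1+z^2|^{-3/2}$. Cauchy's formula on the circle
$|z|=n/(n+1)$ yields $n|p_n(s)|\le C(1+|s|)e^{\pi|s|/4}n^{1/2}$, which implies
\eqref{pn}.
\end{proof}

\subsection{The antiferroelectric region}
Every $x\neq4$ with $\xi(x)\le1$ equals $4\cos^2\gamma$ for some $\gamma$ in
\[
\mathcal A:=\{\gamma:\Im\gamma>0,\ |\Re\gamma|\le\pi/2,\ |\Re(\pi/\gamma)|\le1\}.
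\]
We first bound $S$ on the semicircle $\mathcal C$, where the period lattice of $S$
has a reflection symmetry. We will use the expansion
\begin{equation}\label{Sexp}
S(\tfrac\pi2+y)=1-\tfrac12\theta_4^4y^2+\mathcal O(y^4),
\end{equation}
which follows from
$S(\frac\pi2+y)=\cn(\theta_3^2y)/\dn(\theta_3^2y)$ and $(1-k^2)\theta_3^4=\theta_4^4$.

\begin{lemma}\label{lem-arc}
If $\gamma\in\mathcal C$, then $|k|=1$, $\Re\theta_4^4>0$, and $|S(s)|<1$ for
$s\in[0,\pi]\setminus\{\frac\pi2\}$.
\end{lemma}
\begin{proof}
Let $\gamma':=\pi-\gamma$. The condition $\Re(\pi/\gamma)=1$ says that $\gamma$ and
$\gamma'$ are perpendicular. The function $U(s):=\log|\theta_1(s)/\theta_4(s)|$ is
even and satisfies
\[
U(s+\gamma)=U(s+\gamma')=-U(s).
\]
Write $s=\alpha\gamma+\beta\gamma'$ with real $\alpha,\beta$. The quotient
$\theta_1(s)/\theta_4(s)$ has simple zeros at the integer points with $\alpha+\beta$
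even, simple poles at those with $\alpha+\beta$ odd, and no other zeros or poles.
The Euclidean reflection $\varrho:(\alpha,\beta)\mapsto(1-\alpha,\beta)$ exchanges
zeros and poles. Hence $U+U\circ\varrho$ is harmonic and doubly periodic, and so is
constant. The constant is $0$, because $U(\gamma/2)=-U(-\gamma/2)=-U(\gamma/2)$.
Thus $U=0$ on the line $\alpha=\frac12$. The same holds on $\beta=\frac12$ and, by
evenness, on $\alpha=-\frac12$ and $\beta=-\frac12$.

These four lines bound a rectangle that contains one zero and no pole, so $U<0$
inside it. The real segment $[-\frac\pi2,\frac\pi2]$ is a diagonal of the rectangle.
Therefore $|k|=e^{2U(\pi/2)}=1$, and $|S|=e^U<1$ on $(-\frac\pi2,\frac\pi2)$. The
bound on $[0,\pi]$ follows from $S(\pi-s)=S(s)$. Finally, by \eqref{Sexp} the
quadratic part of $U$ at the vertex $\frac\pi2$ is $-\frac12\Re(\theta_4^4y^2)$. This
nonzero form vanishes along the two perpendicular sides and is nonpositive between
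them. It is therefore negative along the diagonal, which means $\Re\theta_4^4>0$.
\end{proof}

\begin{lemma}\label{lem-AF}
If $\gamma\in\mathcal A$, then $\|GT_n\|\le\frac12|k|^n$ and $|k|\le1$. The last
inequality is strict if $|\Re(\pi/\gamma)|<1$.
\end{lemma}
\begin{proof}
Fix $s\in(0,\frac\pi2]$. Both $k^2$ and $S(s)$ are holomorphic functions of $q$ in
the unit disc. The image of $\mathcal A$ in the $q$-plane, together with $q=0$ and
$q=1$, is a closed Jordan domain that meets the unit circle only at $1$. At its
other boundary points, Lemma \ref{lem-arc} and the symmetry $q\mapsto\overline q$
give $|k|=1$ and $|S(s)|\le1$.

As $q\to1$ in this domain, $\gamma\to0$ in $\mathcal A$, and so
$\Im(\pi/\gamma)\to-\infty$. Put $\tilde q:=e^{-i\pi^2/(2\gamma)}$ and
$z:=\pi s/(2\gamma)$. Then $\tilde q\to0$, $|\Im z|\to\infty$, and
$|e^{\pm2iz}|\le1/|\tilde q|$. By Jacobi's imaginary transformation and the product
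formulas \cite[\S\S20.5, 20.7]{DLMF},
\[
\left|\frac{\theta_1(s)}{\theta_4(s)}\right|
=|\tan z|\prod_{j=1}^\infty\left|
\frac{(1-\tilde q^{2j}e^{2iz})(1-\tilde q^{2j}e^{-2iz})}
{(1+\tilde q^{2j}e^{2iz})(1+\tilde q^{2j}e^{-2iz})}\right|\longrightarrow1 .
\]
The case $s=\frac\pi2$ gives $|k|\to1$, and then $|S(s)|\to1$ for each $s$. The
maximum principle now shows that $\|S\|\le1$ and $|k|\le1$ on $\mathcal A$, with
$|k|<1$ off the boundary arcs.

On $\mathcal A$ we have $|\gamma|^2\ge\pi|\Re\gamma|\ge2(\Re\gamma)^2$, that is,
$\Im\gamma\ge|\Re\gamma|$. For real $\ell$ it follows that
\[
|\cos2\ell\gamma|^2=1-\sin^2(2\ell\Re\gamma)+\sinh^2(2\ell\Im\gamma)\ge1 .
\]
Hence $\|G_n\|\le\frac12$. Since $\|G\|=1$, the lemma follows.
\end{proof}

\section{Asymptotic behavior of the zeros near the boundary}\label{sec-boundary}

\subsection{The outer curve}
Fix a compact subarc $\mathcal C'\subset\mathcal C$. By Lemma \ref{lem-arc},
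\eqref{Sexp}, and continuity, $\mathcal C'$ has a compact neighborhood $\mathcal U$
in the upper half-plane on which $\Re\theta_4^4>0$ and
\begin{equation}\label{gauss}
|S(s)|\le e^{-c(s-\pi/2)^2},\qquad 0\le s\le\pi .
\end{equation}
Write $\det(I+zGT_n)=\sum_{j\ge0}X_jz^j$, so that $F_n=\sum_j(-1)^jX_j$. Define
\begin{equation}\label{cj}
c_j:=\left(\frac2\pi\right)^j\theta_4^{-4j^2}\,\Pi_j\,d_j(g)\,d_j(\kappa_n),\qquad
C_m:=\frac{c_{m-1}}{c_m}.
\end{equation}

\begin{lemma}\label{lem-terms}
For each fixed $j$, uniformly on $\mathcal U$,
\begin{equation}\label{Xj}
X_j=k^{nj}n^{-j^2}\big(c_j+o(1)\big).
\end{equation}
For each fixed $m\geq1$ and $B>0$, we have $\sum_{j>8m^2}|X_j|=\mathcal O(1/n)$
uniformly on the part of $\mathcal U$ where $|k|^n\le Bn^{2m-1}$.
\end{lemma}
\begin{proof}
Fredholm's expansion and Andr\'eief's identity give
\[
X_j=\frac{k^{nj}}{j!^2\pi^{2j}}\int_{[0,\pi]^{2j}}
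\det[g(s_a-t_b)]\,\det[\kappa_n(t_a-s_b)]\prod_{a=1}^jS(s_a)^nS(t_a)^n\,ds_a\,dt_a .
\]
Let $\Delta$ denote the Vandermonde product. The two determinants, divided by
$\Delta(s)\Delta(t)$, are bounded. They tend to $d_j(g)$ and $d_j(\kappa_n)$ as all
variables tend to $\frac\pi2$. Rescale each variable about $\frac\pi2$ by
$n^{-1/2}$. By \eqref{Sexp} and \eqref{gauss}, dominated convergence applies, and
\eqref{Xj} follows from
\[
\frac1{j!}\int_{\mathbb R^j}\Delta(y)^2\prod_{a=1}^je^{-\lambda y_a^2/2}\,dy_a
=(2\pi)^{j/2}\lambda^{-j^2/2}\,\Pi_j^{1/2},\qquad\Re\lambda>0 .
\]

For the tail we may replace $GT_n$ by $K:=k^nS^nGS^nG_n$, which has the same
Fredholm determinant. Write $G=H^2$, where $H$ is the multiplier $q^{|\ell|/2}$. It
is of trace class and has a smooth kernel. Let $R:=4m$, and subtract from this
kernel its Taylor polynomial in $s$ of degree $R-1$ at $s=\frac\pi2$. By
\eqref{gauss}, $S^nH$ is then the sum of an operator of rank at most $R$ and an
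operator of norm $\mathcal O(n^{-R/2})$. Consequently $K$ is the sum of an operator
of rank at most $R$ and one of trace norm
$\mathcal O(|k|^nn^{-2m})=\mathcal O(1/n)$.

So the first $R$ singular values of $K$ are $\mathcal O(n^{2m-1})$, and the others
have sum $\mathcal O(1/n)$. On the circle $|z|=n$ this gives
$|\det(I+zK)|\le Cn^{2mR}$. Cauchy's inequality yields $|X_j|\le Cn^{8m^2-j}$ for
all $j$, and the claim follows.
\end{proof}

\subsection{The inner curve}
Here we argue indirectly. We show that an absence of zeros would force $\phi$ to be
holomorphic at one of its poles.

\begin{lemma}\label{lem-strip}
Let $f$ be even and holomorphic near $0$. Suppose that all the determinants
$h_n:=\det[f^{(j+l)}(0)]_{j,l=0}^{n-1}$ are nonzero and that
\[
\beta_n:=\frac{h_{n+1}h_{n-1}}{h_n^2}=n^2\big(\mu^2+o(1)\big),\qquad
\mu\in\mathbb C\setminus\{0\}.
\]
Then $f$ extends holomorphically to the strip $|\Re(\mu t)|<\pi/2$.
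\end{lemma}
\begin{proof}
After rescaling we may assume that $f(0)=1$ and $\mu=1$. Choose square roots
$\alpha_n$ of $\beta_n$ with $\alpha_n/n\to1$. Let ${\bf J}_N$ be the symmetric
tridiagonal matrix, indexed by $0,\dots,N$, with zero diagonal and off-diagonal
entries $\alpha_1,\dots,\alpha_N$. The monic orthogonal polynomials for the moments
$f^{(j)}(0)$ satisfy $sP_n=P_{n+1}+\beta_nP_{n-1}$ \cite[Chapter I]{Chi}. Hence
$f^{(j)}(0)=[{\bf J}_N^j]_{00}$ for $j\le N$.

Let ${\bf v}(t)$ be the column of $e^{t{\bf J}_N}$ with index $0$. The entire
functions
\[
f_N(t):=[e^{t{\bf J}_N}]_{00}={\bf v}(t/2)^T{\bf v}(t/2)
\]
have Taylor coefficients converging to those of $f$. By Montel's theorem it
suffices to bound $\|{\bf v}(t)\|$, uniformly in $N$, on each rectangle
$|\Re t|\le T<\frac\pi4$, $|\Im t|\le Y$.

Travel from $0$ to $t$ first horizontally and then vertically, with velocity
$\omega\in\{\pm1,\pm i\}$. Put $y_n:=e^{n\vartheta}v_n$, where $\vartheta\ge0$ is a
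decreasing function along the path, to be chosen. Then
\[
\frac12\big(\|{\bf y}\|^2\big)'=\vartheta'\sum_nn|y_n|^2+\Re\sum_{n\ge1}
\big(\omega\alpha_ne^{\vartheta}+\overline{\omega\alpha_n}\,e^{-\vartheta}\big)
\overline{y_n}\,y_{n-1}.
\]
Given $\varepsilon>0$, we have $|\alpha_n-n|\le\varepsilon n+C_\varepsilon$. The
coefficient in the last sum is thus at most
$2n\chi(\vartheta)+2(\varepsilon n+C_\varepsilon)\cosh\vartheta$ in modulus, where
$\chi=\cosh$ on the horizontal part and $\chi=\sinh$ on the vertical part. Choose
\[
\vartheta'=-2\chi(\vartheta)-2\varepsilon\cosh\vartheta,\qquad\vartheta(0)=\Theta .
\]
Using $2|y_ny_{n-1}|\le|y_n|^2+|y_{n-1}|^2$, the terms proportional to $n$ cancel.
As long as $\vartheta\ge0$ we get $(\|{\bf y}\|^2)'\le C\|{\bf y}\|^2$, with $C$
independent of $N$.

It remains to keep $\vartheta$ positive. Suppose first that $\varepsilon=0$. On the
horizontal part $\vartheta$ reaches $0$ only at time
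$\int_0^\Theta d\vartheta/(2\cosh\vartheta)$. This tends to $\frac\pi4$ as
$\Theta\to\infty$, so we can fix $\Theta$ for which it exceeds $T$. On the vertical
part $\vartheta$ never reaches $0$. By continuous dependence and compactness,
$\vartheta$ stays positive on all the paths for some small $\varepsilon>0$. Since
$\|{\bf y}\|=1$ initially, we obtain $\|{\bf v}\|\le\|{\bf y}\|\le C$.
\end{proof}

\begin{lemma}\label{lem-inner}
Let $\Re(\pi/\gamma_0)=2$ with $\gamma_0\neq\frac\pi2$. Every disc $V$ centered at
$\gamma_0$ contains zeros of $A_n(4\cos^2\gamma)$ for infinitely many $n$.
\end{lemma}
\begin{proof}
Suppose $V$ contains no zeros for $n\ge n_0$. We may assume that $\overline V$ lies
in the strip $0<\Re\gamma<\frac\pi2$. From \eqref{An} we have
$|A_n(x)|\le(3\max(1,|x|))^{n^2}$, so \eqref{AD} gives $\log|D_n|\le Cn^2$ on $V$.

The set $\Re(\pi/\gamma)>2$ is a disc with $\gamma_0$ on its boundary. Choose
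$\gamma_1$ on its radius through $\gamma_0$, at a distance $\delta$ from $\gamma_0$
so small that $V$ contains the disc $|\gamma-\gamma_1|\le3\delta$. By Lemma
\ref{lem-D}, $\log|D_n(\gamma_1)|=\mathcal O(\log n)$. The Borel--Carath\'eodory
inequality then shows that $D_n$ has a holomorphic logarithm of size
$\mathcal O(n^2)$ on $|\gamma-\gamma_1|\le2\delta$. For large $n$ define
\[
\lambda_n:=\log\frac{D_{n+1}D_{n-1}}{D_n^2},
\]
with the principal value at $\gamma_1$. Then $\lambda_n=\mathcal O(n^2)$ for
$|\gamma-\gamma_1|\le2\delta$. By \eqref{ratio}, $\lambda_n=\mathcal O(1/n)$ for
$|\gamma-\gamma_1|\le(1-\varepsilon)\delta$, for each fixed $\varepsilon\in(0,1)$.
Hadamard's three circles theorem gives
\[
\lambda_n=\mathcal O(n^{-1+3p})\quad\text{for }|\gamma-\gamma_1|\le(1+\varepsilon)\delta,
\qquad p:=\frac{\log\frac{1+\varepsilon}{1-\varepsilon}}{\log\frac2{1-\varepsilon}} .
\]
Take $\varepsilon$ so small that $p<\frac13$. Then $\lambda_n\to0$ on a neighborhood
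of $\gamma_0$.

Pick $\gamma$ in that neighborhood with $1<\Re(\pi/\gamma)<2$, avoiding the finitely
many zeros of $\tau_1,\dots,\tau_{n_0}$. Then every $\tau_n$ is nonzero, and
\[
\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}=n^2\left(\frac\pi{2\gamma}\right)^2e^{\lambda_n}.
\]
By Lemma \ref{lem-strip}, $\phi$ is holomorphic in the strip $|\Re(t/\gamma)|<1$.
But $\phi$ has a pole at $t=\pi-\gamma$, where
$\Re(t/\gamma)=\Re(\pi/\gamma)-1\in(0,1)$. This is a contradiction.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm-LY}(a) and Theorem \ref{thm-asy}]
We have $A_n(0)=n!$ and $A_n(4)>0$. If $\xi(x)\ge2$ and $x\ne0$, then $A_n(x)\ne0$
by \eqref{AD} and Lemma \ref{lem-D}. If $\xi(x)\le1$, choose $\gamma\in\mathcal A$.
Lemma \ref{lem-AF} gives $\|GT_n\|\le\frac12$, so $F_n\ne0$. The other factors in
\eqref{AF} do not vanish for $\Im\gamma>0$. This proves Theorem \ref{thm-LY}(a).

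By \eqref{ratio} and the nonvanishing of $D_n$, we have
$\log|D_n|=\mathcal O(\log n)$ on compact subsets of $\OD$. With \eqref{AD} this is
Theorem \ref{thm-asy}(a). The proof of Lemma \ref{lem-AF} shows that
$\|T_n\|\le\frac12|k|^n$ on $\mathcal A$. Hence
$\|GT_n\|_1\le\frac12\|G\|_1|k|^n$, and $F_n=1+\mathcal O(|k|^n)$ on compact subsets
of $\OA$. With \eqref{AF} this is Theorem \ref{thm-asy}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-strings}]
By Theorem \ref{thm-LY}(a) and \eqref{Ad}, $d_j(g)$ does not vanish on
$\mathcal C$. By Lemma \ref{lem-fred}, neither does $d_j(\kappa_n)$. We may
therefore shrink $\mathcal U$ so that $c_{m-1}$ and $c_m$ have no zeros on it. We
also use the classical identity $d\log k/d\gamma=i\theta_4^4$, whose right side is
never zero.

Let $\gamma_n$ solve \eqref{string} in a fixed smaller neighborhood of
$\mathcal C'$, and put
\[
\gamma=\gamma_n+\frac{z}{in\,\theta_4^4(\gamma_n)},\qquad|z|\le1,
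\]
where $\theta_4^4(\gamma_n)$ is the theta constant at the parameter $\gamma_n$. Then
$k^n=C_mn^{2m-1}e^{z+o(1)}$. By \eqref{Xj}, $|X_{m-1}|$ has exact order
$n^{m(m-1)}$ and $X_m/X_{m-1}=e^z+o(1)$. For every other fixed $j$,
\[
X_j/X_{m-1}=\mathcal O\big(n^{-(j-m)(j-m+1)}\big)=\mathcal O(n^{-2}).
\]
Together with the tail bound in Lemma \ref{lem-terms}, this gives
\[
\frac{F_n}{(-1)^{m-1}X_{m-1}}=1-e^z+o(1),
\]
uniformly in $z$ and $\gamma_n$. By Rouch\'e's theorem, $F_n$ has a simple zero at
some $z=o(1)$. By \eqref{AF} it is a simple zero of $A_n(4\cos^2\gamma)$.

To count these zeros, take $\mathcal C'$ so short that a branch of $\log k$ is
univalent near it. This branch maps $\mathcal C'$ onto a segment $iI$ of the
imaginary axis. For large $n$ and each integer $l$ with $2\pi l/n\in I$, the
equation
\[
\log k=\frac{(2m-1)\log n+\log C_m(\gamma)+2\pi il}{n}
\]
has a solution near $\mathcal C'$, again by Rouch\'e's theorem. These solutions are
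at least $c/n$ apart. Those belonging to different $m$ are at least $c(\log n)/n$
apart. The map $\gamma\mapsto4\cos^2\gamma$ is locally conformal near $\mathcal C$.
So for each fixed $M$, any neighborhood of the image of $\mathcal C'$ contains at
least $M|I|n/(2\pi)-\mathcal O(1)$ zeros of $A_n$. Since $M$ is arbitrary, the last
claim follows.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm-LY}]
An open set that meets $\GA$ is covered by Theorem \ref{thm-strings}. An open set
that meets $\GD$ does so at some point other than $0$ and $4$, and is covered by
Lemma \ref{lem-inner}. This proves (b).

Finally, if $x\in L$, then $\gamma=\frac\pi2+\alpha+i\beta$ with
$\alpha^2+\beta^2<\pi^2/4$. Hence
\[
\frac{|x|}4=\sin^2\alpha+\sinh^2\beta\le\sinh^2\alpha+\sinh^2\beta
\le\sinh^2\sqrt{\alpha^2+\beta^2}<\sinh^2\frac\pi2 .
\]
The second inequality holds because $\sinh^2\sqrt u$ is a power series in $u$ with
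nonnegative coefficients. Thus $|x|<4\sinh^2\frac\pi2=2\cosh\pi-2$. The point
$2-2\cosh\pi$ lies on $\GA$, so by (b) this bound cannot be improved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDZ} R. Behrend, P. Di Francesco, and P. Zinn-Justin, On the weighted
enumeration of alternating sign matrices and descending plane partitions,
\emph{J. Combin. Theory Ser. A} \textbf{119} (2012), 331--363.

\bibitem{BB} P. Bleher and T. Bothner, Exact solution of the six-vertex model with
domain wall boundary conditions. Critical line between disordered and
antiferroelectric phases, arXiv:1208.6276.

\bibitem{BF} P. Bleher and V. Fokin, Exact solution of the six-vertex model with
domain wall boundary conditions. Disordered phase, \emph{Comm. Math. Phys.}
\textbf{268} (2006), 223--284.

\bibitem{BL} P. Bleher and K. Liechty, Exact solution of the six-vertex model with
domain wall boundary conditions. Antiferroelectric phase, \emph{Comm. Pure Appl.
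Math.} \textbf{63} (2010), 779--829.

\bibitem{Bot} A. B\"ottcher, On the determinant formulas by Borodin, Okounkov, Baik,
Deift and Rains, \emph{Oper. Theory Adv. Appl.} \textbf{135} (2002), 91--99.

\bibitem{BK} H. Brascamp and H. Kunz, Zeroes of the partition function for the Ising
model in the complex temperature plane, \emph{J. Math. Phys.} \textbf{15} (1974),
65--66.

\bibitem{Car} L. Carlitz, Some orthogonal polynomials related to elliptic functions,
\emph{Duke Math. J.} \textbf{27} (1960), 443--459.

\bibitem{Chi} T. Chihara, \emph{An Introduction to Orthogonal Polynomials}, Gordon
and Breach, 1978.

\bibitem{CP} F. Colomo and A. Pronko, On the partition function of the six-vertex
model with domain wall boundary conditions, \emph{J. Phys. A} \textbf{37} (2004),
1987--2002.

\bibitem{Eyn} B. Eynard, Universal distribution of random matrix eigenvalues near
the ``birth of a cut'' transition, \emph{J. Stat. Mech.} (2006), P07005.

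\bibitem{Fis} M. Fisher, The nature of critical points, in \emph{Lectures in
Theoretical Physics VII C}, University of Colorado Press, 1965.

\bibitem{Ize} A. Izergin, Partition function of the six-vertex model in a finite
volume, \emph{Soviet Phys. Dokl.} \textbf{32} (1987), 878--879.

\bibitem{ICK} A. Izergin, D. Coker, and V. Korepin, Determinant formula for the
six-vertex model, \emph{J. Phys. A} \textbf{25} (1992), 4315--4334.

\bibitem{JJZ} J. Jacobsen, Y. Jiang, and Y. Zhang, Torus partition function of the
six-vertex model from algebraic geometry, \emph{J. High Energy Phys.} \textbf{03}
(2019), 152.

\bibitem{JLWZ} Y. Jiang, C. Liu, Y. Wu, and Y. Zhang, Gate parameter Lee--Yang zeros
and dynamical phases in quantum circuits, arXiv:2605.29838.

\bibitem{Kor} V. Korepin, Calculation of norms of Bethe wave functions, \emph{Comm.
Math. Phys.} \textbf{86} (1982), 391--418.

\bibitem{KZ} V. Korepin and P. Zinn-Justin, Thermodynamic limit of the six-vertex
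model with domain wall boundary conditions, \emph{J. Phys. A} \textbf{33} (2000),
7053--7066.

\bibitem{Kup} G. Kuperberg, Another proof of the alternating-sign matrix conjecture,
\emph{Int. Math. Res. Not.} (1996), 139--150.

\bibitem{MRR} W. Mills, D. Robbins, and H. Rumsey, Alternating sign matrices and
descending plane partitions, \emph{J. Combin. Theory Ser. A} \textbf{34} (1983),
340--359.

\bibitem{DLMF} F. Olver et al. (eds.), \emph{NIST Handbook of Mathematical
Functions}, Cambridge University Press, 2010.

\bibitem{PCASA} D. Parker, X. Cao, A. Avdoshkin, T. Scaffidi, and E. Altman, A
universal operator growth hypothesis, \emph{Phys. Rev. X} \textbf{9} (2019), 041017.

\bibitem{Rog} L. Rogers, On the representation of certain asymptotic series as
convergent continued fractions, \emph{Proc. London Math. Soc.} (2) \textbf{4}
(1907), 72--89.

\bibitem{SF} M. Suzuki and M. Fisher, Zeros of the partition function for the
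Heisenberg, ferroelectric, and general Ising models, \emph{J. Math. Phys.}
\textbf{12} (1971), 235--246.

\bibitem{YL} C. Yang and T. Lee, Statistical theory of equations of state and phase
transitions I, II, \emph{Phys. Rev.} \textbf{87} (1952), 404--419.

\bibitem{ZJ} P. Zinn-Justin, Six-vertex model with domain wall boundary conditions
and one-matrix model, \emph{Phys. Rev. E} \textbf{62} (2000), 3411--3418.

\bibitem{Edge} \emph{Arctic edge fluctuations of the domain-wall six-vertex model},
preprint, arXiv:2612.09921.

\end{thebibliography}
\end{document}
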